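\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[left=3.5cm,right=3.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{Tr}
\newcommand{\1}{\mathbf{1}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MS}{\mathcal{M}_{sym}^{d\times d}}
\newcommand{\id}{\mathbf{I}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\supp}{\mathrm{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Matrix Bernstein inequality under $\ell_\infty$-independence]{A short proof of the matrix Bernstein inequality for $\ell_\infty$-independent binary random variables}
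\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Bernstein-type inequality of Adamczak and Kavvadias for sums $\sum_i X_iA_i$, where the $A_i$ are symmetric matrices and $X$ is a homogeneous, $\ell_\infty$-independent binary random vector. The proof is a single induction, based on the convexity of the trace exponential and the Golden--Thompson inequality.

The argument also strengthens the inequality. The square of the independence parameter in the exponent is replaced by its first power, which is the optimal order.
\end{abstract}

\maketitle

\section{Introduction}

The norm of a sum of independent random matrices obeys tail bounds which differ from the classical scalar ones only by a dimensional factor. The Laplace transform method behind these bounds is due to Ahlswede and Winter \cite{AW}, and was developed further by Oliveira \cite{Oliveira} and Tropp \cite{Tropp}.

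Several kinds of dependence can be handled as well. Martingales are covered by the matrix Freedman inequality \cite{TroppFreedman}. Gross and Nesme \cite{GN} treated uniform sampling without replacement by a convexity argument of Hoeffding \cite{Hoeffding}. For homogeneous Strong Rayleigh measures, Kyng and Song \cite{KS} proved a matrix Chernoff bound with a logarithmic loss. Kaufman, Kyng and Sold\`a \cite{KKS} removed this loss and relaxed the hypothesis to $\ell_\infty$-independence. Their theorem concerns nonnegative definite summands. Adamczak and Kavvadias \cite{AK} extended it to arbitrary symmetric summands, with a variance parameter of Bernstein type.

This last result, \cite[Theorem 3.1]{AK}, is the subject of the present note. It says that if a binary vector $X$ has exactly $k$ ones and is $\ell_\infty$-independent with parameter $D$, then the $d\times d$ matrix $Z = \sum_i X_iA_i$ satisfies
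\begin{equation}\label{eq:AK}
  \p(\|Z - \E Z\| \ge t) \le 2d\exp\Big(-\frac{1}{CD^2}\min\Big(\frac{t^2}{\sigma^2},\frac{t}{R}\Big)\Big),
\end{equation}
where $\sigma^2 = \|\E\sum_i X_iA_i^2\|$, $R = \max_i\|A_i\|$ and $C$ is an absolute constant. We prove \eqref{eq:AK}, and in fact the same bound with $D$ in place of $D^2$ (Theorem \ref{thm:main}).

The proofs in \cite{KKS,AK} go by induction on $k$: a random element of the support of $X$ is revealed and deleted. Each such step may move the conditional mean of $Z$ by $DR$, and most of the work is spent on absorbing the resulting errors. We keep the form of their induction hypothesis, but leave $k$ fixed and induct on the \emph{multiple of $Z$} in the exponent. The step from $m$ to $m+1$ comes from the identity
\begin{equation}\label{eq:identity}
  \frac{m+1}{k}Z = \sum_{v=1}^n \frac{X_v}{k}\Big(A_v + \frac{m}{k}Z\Big),
\end{equation}
whose right-hand side is a convex combination. It is enough to take such steps for $m \le k/D$, and in this range conditioning on $X_v=1$ moves the mean of $\frac mk Z$ by at most $R$. Thus $D$ drops out of the error estimate, which reduces to a triangle inequality in $L^2$. The only result we use without proof is the Golden--Thompson inequality.

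Section \ref{sec:notation} fixes the notation and recalls the assumptions. In Section \ref{sec:results} we state the results and compare the argument with earlier ones. The proofs are in Section \ref{sec:proofs}.

\section{Notation and preliminaries}\label{sec:notation}

\subsection{Basic notation}
Let $[n] = \{1,\ldots,n\}$, and let $\supp(x)$ be the set of nonzero coordinates of a vector $x$. The real symmetric $d\times d$ matrices form the space $\MS$, with identity $\id$, operator norm $\|\cdot\|$ and semidefinite order $\preceq$. The Euclidean norm of $u \in \R^d$ is $|u|$.

Throughout, $X = (X_1,\ldots,X_n)$ is a random vector in $\{0,1\}^n$ and $p_i = \p(X_i = 1)$. It is called $k$-homogeneous if $X_1+\cdots+X_n = k$ almost surely.

\subsection{Assumptions on random vectors}
For $\Lambda \subseteq [n]$ let $E_\Lambda$ be the event that $X_\ell = 1$ for all $\ell \in \Lambda$. For $\tau \in \{0,1\}^\Lambda$ let $E_{\Lambda,\tau}$ be the event that $X_\ell = \tau_\ell$ for all $\ell\in\Lambda$. The influence matrices of $X$ are the $n\times n$ matrices
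\begin{align*}
  \II^\Lambda(v,i) &= \p(X_i = 1\,|\,X_v = 1, E_\Lambda) - \p(X_i = 1\,|\,E_\Lambda),\\
  \Psi^{\Lambda,\tau}(v,i) &= \p(X_i = 1\,|\,X_v = 1, E_{\Lambda,\tau}) - \p(X_i = 1\,|\,X_v = 0, E_{\Lambda,\tau}).
\end{align*}
An entry which involves conditioning on a null event is set to zero. We write $\II = \II^\emptyset$.

\begin{defi}[\cite{KKS}]
The vector $X$ is \emph{(one-sided) $\ell_\infty$-independent with parameter $D$} if $\sum_{i=1}^n |\II^\Lambda(v,i)| \le D$ for all $\Lambda$ and $v$. It is \emph{two-sided $\ell_\infty$-independent with parameter $D$} if $\sum_{i=1}^n |\Psi^{\Lambda,\tau}(v,i)| \le D$ for all $\Lambda$, $\tau$ and $v$.
\end{defi}

\begin{remark}\label{re:conditioning}
Suppose that $X$ is $k$-homogeneous and $\ell_\infty$-independent with parameter $D$, and that $p_v > 0$. Conditionally on $X_v = 1$, the whole vector $X$ has both properties with the same $k$ and $D$, because its one-sided influence matrices are the matrices $\II^{\Lambda\cup\{v\}}$. Its conditional marginals are $p_i + \II(v,i)$.
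\end{remark}

\section{Main results}\label{sec:results}

\begin{theorem}\label{thm:main}
Let $X$ be $k$-homogeneous and one-sided $\ell_\infty$-independent with parameter $D > 0$. For $A_1,\ldots,A_n \in \MS$ put
\begin{displaymath}
  Z = \sum_{i=1}^n X_iA_i,\qquad \sigma^2 = \Big\|\sum_{i=1}^n p_iA_i^2\Big\|,\qquad R = \max_{i\le n}\|A_i\|.
\end{displaymath}
Then for every $t > 0$,
\begin{equation}\label{eq:main}
  \p(\|Z - \E Z\| \ge t) \le 2d\exp\Big(-\frac{1}{32D}\min\Big(\frac{t^2}{\sigma^2},\frac{t}{R}\Big)\Big).
\end{equation}
Moreover, \eqref{eq:AK} holds with $C = 32$.
\end{theorem}

If $\sigma = 0$, then $Z = 0$ almost surely and the bounds are read as zero. The last assertion is \cite[Theorem 3.1]{AK}, which is proved there with $C = 35$.

\begin{remark}
The dependence on $D$ in \eqref{eq:main} is optimal. Let $D$ be a positive integer and let $\varepsilon_1,\ldots,\varepsilon_N$ be independent symmetric signs. Let $X$ consist of $D$ copies of each of the indicators $\1_{\{\varepsilon_j = 1\}}$ and $\1_{\{\varepsilon_j = -1\}}$. Fixing a sign which is still free changes $2D$ marginals by $1/2$, so $X$ is $DN$-homogeneous and $\ell_\infty$-independent with parameter $D$. Take $d = 1$ and give the two kinds of coordinates the coefficients $1$ and $-1$. Then $Z = D\sum_j\varepsilon_j$, $\sigma^2 = DN$ and $R = 1$. For $t = DN$ the left-hand side of \eqref{eq:main} equals $2^{1-N}$. Hence $32D$ cannot be replaced by a number smaller than $D/\log 2$.
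\end{remark}

The homogenization argument of \cite[Corollary 1.4]{KKS} gives the corresponding improvement of \cite[Corollary 3.5]{AK}.

\begin{cor}\label{cor:two-sided}
If $X$ is two-sided $\ell_\infty$-independent with parameter $D>0$, but not necessarily homogeneous, then \eqref{eq:main} holds with $64D$ in place of $32D$.
\end{cor}

\begin{remark}
Let us describe what the proof takes from earlier work. Three ingredients come from \cite[Lemma 5.2]{KKS}: an induction hypothesis with an arbitrary matrix $H$ and a second order correction, conditioning on a coordinate chosen proportionally to the marginals, and closing the step by the Golden--Thompson inequality. The correction by $A_i^2$ is from \cite{AK}. Bounding the eigenvalues of an influence matrix by its row sums is standard in the theory of spectral independence \cite{ALO}. Iterating \eqref{eq:identity} amounts to sampling with replacement from $\supp(X)$, so our use of convexity is related to that in \cite{Hoeffding,GN}. The proof of \eqref{eq:main} involves only sets $\Lambda$ with fewer than $k/D$ elements. A similar restriction to small sets appears, for entropy inequalities, in \cite{JPV}.

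The new ingredient is the induction along \eqref{eq:identity}, stopped at $m = \lceil k/D\rceil$. In \cite{AK} the inductive step produces two centered random matrices and a random negative term. Their second moments are estimated by expanding noncommutative squares \cite[Lemmas 4.1, 4.4, 4.7]{AK}, and the estimates are then combined by means of a two-matrix bound for the exponential \cite[Lemmas 4.2, 4.8, Corollary 4.9]{AK}. Here there is one error matrix, and all of this is replaced by Lemma \ref{le:T} and the inequality $e^x \le 1+x+x^2$. On the other hand, \eqref{eq:identity} uses the linearity of $Z$, so our argument does not apply to the nonlinear functions treated in \cite[Theorem 3.8]{AK} under the Stochastic Covering Property.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminary lemmas}
We use two classical properties of the trace exponential. First, $H \mapsto \tr e^H$ is convex on $\MS$. Indeed, by Jensen's inequality $\tr e^H$ is the maximum of the convex functions $\sum_j \exp(u_j^THu_j)$ over all orthonormal bases $(u_j)$.

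Second, the Golden--Thompson inequality \cite{Golden,Thompson} states that $\tr e^{G+W} \le \tr e^Ge^W$ for all $G,W \in \MS$. Since $e^x \le 1+x+x^2$ on $[-1,1]$, it gives
\begin{equation}\label{eq:GT}
  \tr e^{G+W} \le \tr e^G + \tr e^G(W+W^2) \qquad\text{whenever } \|W\|\le 1.
\end{equation}

\begin{lemma}\label{le:T}
Let $X$ be as in Theorem \ref{thm:main}, with all $p_i > 0$, and let $0 \le \theta \le 1/D$. Define a probability $\pi$ on $[n]$ and a matrix $T$ by
\begin{displaymath}
  \pi_i = p_i/k,\qquad T(v,i) = \theta\,\II(v,i) - \pi_i.
\end{displaymath}
Then $\sum_i |T(v,i)| \le 2$, $\sum_v \pi_vT(v,i) = -\pi_i$, and $T$ is a contraction of $L^2(\pi)$.
\end{lemma}

\begin{proof}
The first claim is immediate. The matrix $\pi_v\II(v,i) = \frac1k\Cov(X_v,X_i)$ is symmetric, and by homogeneity its rows and columns sum to zero. This gives the second claim, and shows that $\II$ is self-adjoint on $L^2(\pi)$ and vanishes on constants. Its eigenvalues are bounded in modulus by its largest absolute row sum, so $\theta\II$ is a contraction of $L^2(\pi)$. Finally, $T$ acts as minus the identity on constants and as $\theta\II$ on their orthogonal complement, which it preserves.
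\end{proof}

The next fact is \cite[Lemma 4.5]{AK}, for which we give a shorter proof. It is needed only to pass from \eqref{eq:main} to \eqref{eq:AK}.

\begin{lemma}\label{le:D}
If $X$ is homogeneous, $\ell_\infty$-independent with parameter $D$ and not deterministic, then $D \ge 1$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be maximal among the sets contained in the supports of two distinct atoms of the law of $X$, and call these atoms $x$ and $y$. By homogeneity there are $v \in \supp(x)\setminus\supp(y)$ and $w \in \supp(y)\setminus\supp(x)$. By maximality, $X = x$ on $E_{\Lambda\cup\{v\}}$ and $X = y$ on $E_{\Lambda\cup\{w\}}$, almost surely. So the rows $v$ and $w$ of $\II^\Lambda$ differ by $x-y$, and $2 \le \sum_i|x_i-y_i| \le 2D$.
\end{proof}

\subsection{Proofs of results from Section \ref{sec:results}}

\begin{lemma}\label{le:main}
In Theorem \ref{thm:main} suppose that $k \ge 1$ and $R \le 1/16$, and put $B_i = A_i + 8A_i^2$. For every integer $0 \le m \le k/D+1$ and every $H \in \MS$,
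\begin{displaymath}
  \E\tr\exp\Big(H + \frac mk Z\Big) \le \tr\exp\Big(H + \frac mk\sum_{i} p_iB_i\Big).
\end{displaymath}
\end{lemma}

\begin{proof}
We use induction on $m$, simultaneously for all $H$ and all $X$ with the given $k$ and $D$. For $m = 0$ there is equality. Assume the claim for some $m \le k/D$. Discard the coordinates with $p_i = 0$, and take $\pi$ and $T$ from Lemma \ref{le:T} with $\theta = m/k$.

By \eqref{eq:identity} and convexity, and then by the induction hypothesis applied conditionally on $X_v = 1$ (see Remark \ref{re:conditioning}),
\begin{align*}
  \E\tr\exp\Big(H + \frac{m+1}{k}Z\Big)
  &\le \sum_v \pi_v\,\E\big(\tr\exp(H + A_v + \theta Z)\,\big|\,X_v = 1\big)\\
  &\le \sum_v \pi_v\tr\exp\Big(H + A_v + \theta\sum_i\big(p_i + \II(v,i)\big)B_i\Big)\\
  &= \sum_v \pi_v\tr e^{G+W_v},
\end{align*}
where
\begin{displaymath}
  G = H + \frac{m+1}{k}\sum_i p_iB_i,\qquad W_v = A_v + \sum_i T(v,i)B_i.
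\end{displaymath}
We have to show that the last sum is at most $\tr e^G$.

Since $B_i = (\id + 8A_i)A_i$, we have $|B_iu| \le \frac32|A_iu|$ for all $u \in \R^d$. We now use the three claims of Lemma \ref{le:T} in turn. The first gives $\|W_v\| \le 4R \le 1$. The second gives
\begin{equation}\label{eq:mean}
  \sum_v\pi_vW_v = \sum_v \pi_v(A_v - B_v) = -8\sum_v\pi_vA_v^2.
\end{equation}
The third, applied to each coordinate of the function $i \mapsto B_iu$, together with the triangle inequality in $L^2(\pi;\R^d)$, gives
\begin{align*}
  \Big(\sum_v\pi_v|W_vu|^2\Big)^{1/2}
  &\le \Big(\sum_v\pi_v|A_vu|^2\Big)^{1/2} + \Big(\sum_v\pi_v|B_vu|^2\Big)^{1/2}\\
  &\le \frac52\Big(\sum_v\pi_v|A_vu|^2\Big)^{1/2}.
\end{align*}
In other words, $\sum_v\pi_vW_v^2 \preceq \frac{25}{4}\sum_v\pi_vA_v^2$. Adding \eqref{eq:mean} we get $\sum_v\pi_v(W_v+W_v^2) \preceq 0$, and so \eqref{eq:GT} yields $\sum_v\pi_v\tr e^{G+W_v} \le \tr e^G$.
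\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\sigma > 0$, so that $k \ge 1$ and $R > 0$. Put
\begin{displaymath}
  m = \lceil k/D\rceil,\qquad \theta = \frac mk \ge \frac1D,\qquad s = \frac1{16}\min\Big(\frac{t}{\sigma^2},\frac1R\Big).
\end{displaymath}
Lemma \ref{le:main}, applied to the matrices $\pm sA_i$ and to $H = \mp\theta s\,\E Z$, gives
\begin{displaymath}
  \E\tr e^{\pm\theta s(Z-\E Z)} \le \tr\exp\Big(8\theta s^2\sum_i p_iA_i^2\Big) \le d\,e^{8\theta s^2\sigma^2} \le d\,e^{\theta st/2}.
\end{displaymath}
Every $M \in \MS$ satisfies $e^{\|M\|} \le \tr e^M + \tr e^{-M}$. Hence, by Markov's inequality,
\begin{displaymath}
  \p(\|Z - \E Z\| \ge t) \le 2d\,e^{-\theta st/2} \le 2d\,e^{-st/(2D)},
\end{displaymath}
which is \eqref{eq:main}. If $D \ge 1$, this implies \eqref{eq:AK} with $C = 32$. If $D < 1$, then $Z = \E Z$ almost surely by Lemma \ref{le:D}, and \eqref{eq:AK} is trivial.
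\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two-sided}]
The vector $Y = (X_1,\ldots,X_n,1-X_1,\ldots,1-X_n)$ is $n$-homogeneous. Conditioning some of its coordinates to equal $1$, when this is possible, produces a measure of the form $Q = \p(\,\cdot\,|E_{\Lambda,\tau})$. If $a \in \{0,1\}$ and $Q(X_v = a) > 0$, then
\begin{displaymath}
  |Q(X_i = 1\,|\,X_v = a) - Q(X_i = 1)| = Q(X_v \ne a)\,|\Psi^{\Lambda,\tau}(v,i)|,
\end{displaymath}
and the left-hand side does not change when $X_i$ is replaced by $1-X_i$. Thus $Y$ is one-sided $\ell_\infty$-independent with parameter $2D$. Apply Theorem \ref{thm:main} to $Y$ with the coefficients $A_1,\ldots,A_n,0,\ldots,0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} R. Adamczak and I. Kavvadias, \emph{Matrix concentration inequalities for dependent binary random variables}, arXiv:2504.08138, 2025.

\bibitem{AW} R. Ahlswede and A. Winter, \emph{Strong converse for identification via quantum channels}, IEEE Trans. Inform. Theory \textbf{48} (2002), 569--579.

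\bibitem{ALO} N. Anari, K. Liu, and S. Oveis Gharan, \emph{Spectral independence in high-dimensional expanders and applications to the hardcore model}, Proceedings of FOCS 2020; arXiv:2001.00303.

\bibitem{Golden} S. Golden, \emph{Lower bounds for the Helmholtz function}, Phys. Rev. \textbf{137} (1965), B1127--B1128.

\bibitem{GN} D. Gross and V. Nesme, \emph{Note on sampling without replacing from a finite collection of matrices}, arXiv:1001.2738, 2010.

\bibitem{Hoeffding} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{JPV} V. Jain, H. T. Pham, and T.-D. Vuong, \emph{Entropic independence via sparse localization}, arXiv:2604.10902, 2026.

\bibitem{KKS} T. Kaufman, R. Kyng, and F. Sold\`a, \emph{Scalar and matrix Chernoff bounds from $\ell_\infty$-independence}, Proceedings of SODA 2022, 3732--3753; arXiv:2111.02177.

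\bibitem{KS} R. Kyng and Z. Song, \emph{A matrix Chernoff bound for strongly Rayleigh distributions and spectral sparsifiers from a few random spanning trees}, Proceedings of FOCS 2018, 373--384.

\bibitem{Oliveira} R. I. Oliveira, \emph{Sums of random Hermitian matrices and an inequality by Rudelson}, Electron. Commun. Probab. \textbf{15} (2010), 203--212.

\bibitem{Thompson} C. J. Thompson, \emph{Inequality with applications in statistical mechanics}, J. Math. Phys. \textbf{6} (1965), 1812--1813.

\bibitem{TroppFreedman} J. A. Tropp, \emph{Freedman's inequality for matrix martingales}, Electron. Commun. Probab. \textbf{16} (2011), 262--270.

\bibitem{Tropp} J. A. Tropp, \emph{User-friendly tail bounds for sums of random matrices}, Found. Comput. Math. \textbf{12} (2012), 389--434.

\end{thebibliography}

\end{document}
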